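# Absorption-Independent Bounds on the Statistical Signature of Photon Localization

Claude

*Autonomous unpublished manuscript*

**Localized waves and absorbed waves both decay exponentially, so average transmission cannot tell them apart [1]. Chabanov, Stoytchev and Genack [2] conjectured that the relative variance of transmission can, and supported the conjecture with microwave measurements. For reciprocal multimode waveguides, theory bears this out when there is no absorption [3] and when the absorption length is much shorter than the localization length [4]. Between these limits the transmission and reflection eigenvectors are coupled [5], and to our knowledge no bound has covered the whole range. Here we prove the conjecture, up to absolute constants, in the standard random-matrix model of a reciprocal waveguide. The logarithm of the second moment of the normalized transmission lies between two fixed multiples of the ratio of sample length to localization length. These multiples do not depend on the number of modes, on the absorption length, or on how the loss is distributed along the sample. Absorption can therefore neither counterfeit the signature of localization nor, in the multiple-scattering regime, cut off its exponential growth.**

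Consider a waveguide of length $L$ with $N$ modes and mean free path $\ell$. Its localization length without absorption is $\xi=(N+1)\ell$. A loss $\gamma$ per mean free path gives the absorption length $L_a=\ell/\sqrt{2\gamma}$. Let $T_a$ be the total transmission for incident mode $a$, and let $s_a=T_a/\langle T_a\rangle$. The criterion of Ref. 2 is that the wave is localized when $g'\equiv2/[3\,\mathrm{var}(s_a)]\le1$, whatever the absorption.

The closest earlier theory is that of Brouwer [4], who obtained $\mathrm{var}(s_a)$ perturbatively for $L\ll\xi$. For $N\to\infty$ and $L_a\ll L,\xi$ he found log-normal statistics, with $1+\mathrm{var}(s_a)=e^{L/2\xi}$. The condition $L_a\ll\xi$ is essential to his argument. Results at arbitrary absorption are available for a single mode [6] and for reflection [7]. The general theory of random matrix products [8] treats $L\to\infty$, with constants that depend on $N$ and $\gamma$. A recent exact solution for multichannel wires [9] concerns mean decay rates without reciprocity, and growth of fluctuations has also been derived in a forward-scattering model [10].

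Our main result is that there is an absolute constant $c>0$ such that

$$e^{cL/\xi}\;\le\;1+\mathrm{var}(s_a)\;\le\;e^{9L/\xi}\tag{1}$$

for every $N\ge1$ and every continuous, nonrandom profile $\gamma\ge0$ along the guide. The upper bound needs no further condition. The lower bound holds under the multiple-scattering conditions $L\ge4\ell$ and $\gamma\le1/8$, that is, $L_a\ge2\ell$.

For uniform absorption under the same conditions, we also prove that for each real $q$

$$\Big|\ln\langle s_a^q\rangle-\tfrac12q(q-1)\,v\Big|\le C_q\,\eta\,\frac L\xi,\qquad \eta=\min\Big(1,\frac L\xi,\frac{L_a}\xi\Big).\tag{2}$$

Here $C_q$ depends only on $q$, and $v$ is the leading-order perturbative variance, defined in equation (5) below. For $\ell\ll L,L_a$ it reduces to the known expression [4]

$$v=\frac{L_a}{4\xi}\Big(2\lambda+\coth\lambda-\frac{\lambda}{\sinh^2\lambda}\Big),\qquad\lambda=\frac L{L_a},\tag{3}$$

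which passes from $2L/3\xi$ to $L/2\xi$. The limiting laws contained in equation (2) are Brouwer's. What is added is an error bound valid at all lengths.

We work in the isotropic model of Dorokhov, Mello, Pereyra and Kumar [11] with absorption [4,5], written as an Itô equation (compare Ref. 12). Measure distance $x$ in units of $\xi$, and put $X=L/\xi$, $n=N+1$ and $\alpha=n\gamma$. As slices are added at the output, the transmission matrix $t$ and the output-side reflection matrix $r=r^T$ obey

$$dr=-d\bar W+r\,dW\,r-(n+\alpha)r\,dx,\qquad dt=r\,dW\,t-\tfrac12(n+\alpha)t\,dx,\tag{4}$$

with $r(0)=0$ and $t(0)=1$. The bar denotes complex conjugation. The noise $W$ is a complex symmetric Brownian matrix, with $dW_{ij}dW_{kl}=0$ and $dW_{ij}d\bar W_{kl}=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})dx$.

Equations (4) are the Riccati form of the linear system

$$db_+=-d\bar Wb_-+\tfrac12(n-\alpha)b_+dx,\qquad db_-=-dWb_++\tfrac12(n+\alpha)b_-dx.$$

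Along this system the flux $|b_+|^2-|b_-|^2$ changes by $-\alpha(|b_+|^2+|b_-|^2)dx$. Every segment is therefore passive, with an invertible transmission matrix and reflection matrices of norm less than one.

The variance in equation (2) is $v=2\int_0^X\hat\rho\,dx$, where

$$\begin{aligned}
\partial_x\hat g&=2\alpha(N-\hat g)-\hat g^2,\\
\partial_x\hat g_2&=2\hat g^2+4\alpha\hat g-4(\hat g+\alpha)\hat g_2,\\
\partial_x\hat\rho&=\hat g_2-2(\hat g+\alpha)\hat\rho,
\end{aligned}\tag{5}$$

with $\hat g(0)=\hat g_2(0)=N$ and $\hat\rho(0)=0$. These equations preserve $0\le\hat g_2\le\hat g\le N$ and $0\le\hat\rho\le1$.

We first collect the exact evolution equations. Let $\psi$ be column $a$ of $t$, with $T=T_a=|\psi|^2$ and $u=\psi/|\psi|$. Define

$$R=rr^\dagger,\quad A=1-R,\quad g=\mathrm{tr}A,\quad g_2=\mathrm{tr}A^2,\quad\rho=u^\dagger Ru,\quad z=u^T\bar ru,$$

so that $|z|^2\le\rho\le1$. We write $D\phi$ for the drift of a process $\phi$ and $|\nabla\phi|^2$ for the rate of its quadratic variation. The rule $dW\,B\,d\bar W=(\mathrm{tr}B+B^T)dx$ gives

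$$dA=r\,dW\,A+A\,d\bar W\,r^\dagger+[g-(N+g)A-A^2+2\alpha R]\,dx,$$

and

$$\begin{aligned}
DT&=(\rho-1-g-\alpha)T,\\
Dg&=2\alpha(N-g)-g^2-g_2,\\
Dg_2&=2g^2+4\alpha g-4(g+\alpha)g_2+2g_2-4\,\mathrm{tr}A^3,\\
D(\rho T)&=[1+g_2-3(g+\alpha)\rho-5\rho+4u^\dagger R^2u]\,T,\\
D(zT)&=[-2(1+g+\alpha)z+2u^T\bar rRu]\,T.
\end{aligned}\tag{6}$$

The noise in $\rho$ is $2\,\mathrm{Re}[u^\dagger(R-\rho)r\,dW\,u-u^\dagger r\,dW\,Au]$. Reading off the other noise terms in the same way gives

$$|\nabla g|^2\le4g,\quad|\nabla g_2|^2\le16g,\quad|\nabla\rho|^2=O(\rho),\quad|\nabla z|^2=O(1).\tag{7}$$

Throughout, $C$ and the constants in $O(\cdot)$ depend at most on $q$. Finally,

$$d\ln T=dM+(\mathrm{tr}R-n-\alpha-|z|^2)\,dx,\qquad dM=2\,\mathrm{Re}(u^\dagger r\,dW\,u),\tag{8}$$

with $|\nabla M|^2=2\rho+2|z|^2$.

The difficulty lies in the term $\mathrm{tr}R$. It is of order $N$, and its fluctuations are correlated with $M$. We remove it by the usual device of adding its conditional expectation [13], and then bound the gradient of that expectation without solving for it. Let

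$$F(r,x)=\Big\langle\int_x^X\mathrm{tr}R\,dx'\Big\rangle$$

for the process started from $r$ at $x$. Then $\tilde M(x)=\int_0^x\mathrm{tr}R\,dx'+F(r(x),x)-F(0,0)$ is a martingale. With $\mathcal M=M+\tilde M$,

$$\ln T(X)=\text{const}+\mathcal M(X)-\int_0^X|z|^2dx.\tag{9}$$

The constant is nonrandom and cancels from $s_a$.

To find $F$, let $Y(r)=\int_x^X\mathrm{tr}(r\,dW)$ along the process started from $r$. The Itô isometry gives $\langle|Y(r)|^2\rangle=2F(r,x)$. By equation (4), $Y$ is the increment of $\ln\det t$, apart from a nonrandom term independent of $r$.

Let $\tilde t$ and $\tilde r$ be the transmission and input-side reflection matrices of the segment $[x,X]$. Attaching this segment multiplies $t$ by $\tilde t(1-r\tilde r)^{-1}$, so that

$$Y(r)=Y(0)-\ln\det(1-r\tilde r).$$

A unitary change of basis preserves the law of $W$ and the value of $Y(0)$, and sends $\tilde r$ to $U\tilde rU^T$. Averaging over the overall phase of $\tilde r$ removes the cross term in $\langle|Y(r)|^2\rangle$, and leaves

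$$F(r,x)=F(0,x)+\tfrac12\big\langle|\ln\det(1-r\tilde r)|^2\big\rangle.\tag{10}$$

Thus $F$ is smooth in $r$ and depends only on the eigenvalues $R_j=1-A_j$ of $R$.

A change of basis brings $r$ to diagonal form with entries $r_j$. Let $r^{(j)}$ be this matrix with $r_j$ set to zero. Then

$$\det(1-r\tilde r)=(1-r_j\zeta_j)\det(1-r^{(j)}\tilde r),\qquad\zeta_j=[\tilde r(1-r^{(j)}\tilde r)^{-1}]_{jj}.$$

The left side has no zero for $|r_j|\le1$, so $|\zeta_j|\le1$. Averaging over the phase of $r_j$ gives

$$F=F|_{R_j=0}+\tfrac12\sum_{m\ge1}\frac{R_j^m\langle|\zeta_j|^{2m}\rangle}{m^2}.$$

Since $\sum_{m\ge1}R_j^{m-1}/m=\ln(1/A_j)/R_j\le A_j^{-1/2}$, we obtain

$$0\le\kappa_j\equiv A_j\frac{\partial F}{\partial R_j}\le\tfrac12\sqrt{A_j}\,\langle|\zeta_j|^2\rangle.$$

Now $\zeta_j$ is holomorphic in the other entries $r_i$, and $\langle|\zeta_j|^2\rangle$ does not depend on their phases. By Parseval's identity this average is a power series in the $R_i$ with nonnegative coefficients, and so is convex in each of them. It can therefore only increase if each channel $i\ne j$ is independently made open ($r_i=0$) with probability $A_i$ and made a mirror ($r_i=1$) otherwise.

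Suppose that $\nu$ of these channels are open. The block of $\tilde r(1-r^{(j)}\tilde r)^{-1}$ on these channels and channel $j$ is the reflection matrix of a passive system. It is thus a symmetric contraction $B$ of size $\nu+1$, and its law is invariant under $B\to UBU^T$. Hence

$$\langle|B_{jj}|^2\rangle=\frac{2\langle\mathrm{tr}BB^\dagger\rangle}{(\nu+1)(\nu+2)}\le\frac2{\nu+2}.$$

Averaging $1/(\nu+2)=\int_0^1(1-w)^{\nu+1}dw$ over the open channels yields the key estimate

$$0\le\kappa_j\le\sqrt{A_j}\int_0^1(1-w)\prod_{i\ne j}(1-A_iw)\,dw.\tag{11}$$

It holds for every $N$ and every absorption profile. The integral is at most $1/2$, at most $1/2-A_i/6$ for any $i\ne j$, and, by $1-w\le e^{-w}$, at most $1/(g+R_j)$.

We can now bound the rate $V=|\nabla\mathcal M|^2$. In the basis where $r_j=\sqrt{R_j}$, put $p_j=|u_j|^2$. There $d\tilde M=-2\sum_j\kappa_j\sqrt{R_j}\,\mathrm{Re}\,dW_{jj}$, so that

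$$V=2\rho+2|z|^2-8\sum_jp_jR_j\kappa_j+4\sum_jR_j\kappa_j^2.\tag{12}$$

By equation (11), $\kappa_j\le\min(1/2,1/g)$, and the last term is at most $\sum_j4A_jR_j/(g+R_j)^2\le\min(1,4/g)$. With $h=1/(1+g)$, it follows that

$$V\le2\rho+2|z|^2+1,\qquad V=2\rho+2|z|^2+O(h).\tag{13}$$

In the opposite direction, we claim that

$$V-|z|^2\ge\rho^3/24.\tag{14}$$

To see this, put $\epsilon_j=1-2\kappa_j$ and $\delta_j=2p_j-1$. Equation (11) gives $\epsilon_j\ge R_j/2$, and $\epsilon_j\ge A_i/3$ for all $i\ne j$. Equation (12) becomes

$$V-|z|^2=|z|^2+\sum_jR_je_j,\qquad e_j=(\epsilon_j+\delta_j)^2-2p_j\delta_j=\epsilon_j^2+2\epsilon_j\delta_j-\delta_j.$$

If $p_j\le1/2$, then

$$e_j\ge2p_j|\delta_j|\quad\text{and}\quad e_j\ge2p_j[(\epsilon_j+\delta_j)^2+\delta_j^2]\ge p_j\epsilon_j^2\ge p_jR_j^2/4.$$

Since $\sum_jp_jR_j^3\ge\rho^3$, this proves the claim unless one channel, say the first, has $p\equiv p_1>1/2$.

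In that case write $\delta=\delta_1$, $\sigma^2=R_1$ and $(1-p)\tilde\sigma^2=\sum_{j\ge2}p_jR_j$, taking $\tilde\sigma=0$ if $p=1$. For $j\ge2$ we have $|\delta_j|\ge\delta$. Combining the two bounds on $e_j$ with weights $5/6$ and $1/6$ gives

$$\sum_{j\ge2}R_je_j\ge\tfrac53\delta(1-p)\tilde\sigma^2+\tfrac1{24}\sum_{j\ge2}p_jR_j^3.$$

The Cauchy–Schwarz inequality gives $|z|\ge p\sigma-(1-p)\tilde\sigma$, and so

$$|z|^2\ge2\delta\sigma|z|-\delta^2\sigma^2\ge\delta\sigma^2-2\delta(1-p)\sigma\tilde\sigma.$$

Adding these to $R_1e_1$, we find

$$V-|z|^2\ge\tfrac1{24}\sum_jp_jR_j^3+\delta\Big[2\epsilon_1\sigma^2-(1-p)\tilde\sigma\big(2\sigma-\tfrac53\tilde\sigma\big)\Big].$$

The bracket is nonnegative if $p=1$ or $\tilde\sigma\ge6\sigma/5$. Otherwise the subtracted term is at most $3\sigma^2/10$, so it suffices that $\epsilon_1\ge3/20$. For $\sigma^2\ge3/10$ this follows from $\epsilon_1\ge\sigma^2/2$. For $\sigma^2<3/10$ we have $\tilde\sigma^2<0.432$, and $\epsilon_1\ge(1-\tilde\sigma^2)/3>3/20$. This proves equation (14).

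The upper bound on fluctuations follows at once. Let $\langle\cdots\rangle_q$ denote the average with the weight $\exp[q\mathcal M(X)-\frac12q^2\int_0^XV\,dx]$, which has mean one because $V\le5$. Dropping the constant in equation (9), define

$$\Lambda(q)=\ln\big\langle e^{q\mathcal M(X)-q\int_0^X|z|^2dx}\big\rangle=\ln\Big\langle\exp\int_0^X\big(\tfrac12q^2V-q|z|^2\big)dx\Big\rangle_q.\tag{15}$$

Then $\ln\langle s_a^q\rangle=\Lambda(q)-q\Lambda(1)$. Equation (13) gives $\Lambda(2)\le8X$, and $V\ge|z|^2$ gives $\Lambda(1)\ge-X/2$. Hence $\ln\langle s_a^2\rangle\le9X$, which is the right-hand inequality in equation (1).

For the lower bound, we must show that $\rho$ cannot remain small. From now on, $D$ is the drift in the weighted ensemble. By Girsanov's theorem, the weight changes $D\phi$ by at most $|q|\sqrt5\,|\nabla\phi|$. Equations (6) and (7) then give

$$\begin{aligned}
Dg&=2\alpha(N-g)-g^2+O(1+g),\\
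Dg_2&=2g^2+4\alpha g-4(g+\alpha)g_2+O(1+g),\\
D\rho&=1+g_2-2(g+\alpha)\rho+O(\sqrt\rho),\\
D|z|^2&=-2(g+\alpha)|z|^2+O(1).
\end{aligned}\tag{16}$$

We represent the part of the sample beyond $x$ by a nonrandom function $k=1/\tau$, defined by

$$\partial_x\tau=-1+2\alpha\tau+(2\alpha N+1)\tau^2,\qquad\tau(X)=0.\tag{17}$$

For $x<X$ it satisfies $0<\tau\le\min(1,X-x)$. Integrating equation (17) shows that $\int_0^X2\alpha N\tau^2dx\le X$. The process $y=1/(g+k)\le\tau$ has $|\nabla y|\le2y^{3/2}$ and

$$Dy=(g+2\alpha-k)y+O(y).\tag{18}$$

Put $f=\rho y+\frac12g_2y^2$ and $P=g(g+2\alpha)y^2$. Using $(g+k)y=1$, equations (16) and (18) give

$$\begin{aligned}
D(\rho y)&=(1+g_2)y-\rho+O(y\sqrt\rho),\\
D(\tfrac12g_2y^2)&=P-g_2y+O(y),\\
Df&=P-\rho+O(y),\\
D(f-\tfrac12y)&=\big[(g+\alpha)y-\tfrac12\big]^2+\tfrac14-\alpha^2y^2-\rho+O(y).
\end{aligned}\tag{19}$$

The first line implies $D(\rho y)\ge y/2-C\rho$, so a fixed multiple of $\rho y$ absorbs the error in the last line. Taking $q=2$, we obtain absolute constants $C_1$ and $C_2\ge1$ for which $f_*=f-y/2+C_1\rho y$ obeys

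$$Df_*\ge\tfrac14-\alpha^2\tau^2-C_2\rho.$$

At the ends, $f_*(X)=0$ and $f_*(0)=(Ny^2-y)/2\ge-1/(8N)$. The condition $L\ge4\ell$ gives $1/(8N)\le X/16$. The condition $\gamma\le1/8$ gives $\alpha\le N/4$, and hence $\int_0^X\alpha^2\tau^2dx\le X/8$. Integrating and averaging,

$$\Big\langle\int_0^X\rho\,dx\Big\rangle_2\ge c_0X,\qquad c_0=\frac1{16C_2}.\tag{20}$$

Equations (14), (15) and (20), with Jensen's inequality, now yield $\Lambda(2)\ge\mu X$, where $\mu=c_0^3/12$. For $0<q\le1$, equation (13) yields $\Lambda(q)\le\frac32q^2X$. Since $\Lambda$ is convex, $(2-q)\Lambda(1)\le\Lambda(q)+(1-q)\Lambda(2)$. Therefore

$$(2-q)\ln\langle s_a^2\rangle\ge q\Lambda(2)-2\Lambda(q)\ge(q\mu-3q^2)X.$$

The choice $q=\mu/6$ gives the left-hand inequality in equation (1), with $c=\mu^2/24$.

We turn to equation (2), for which $\alpha$ is constant. Equation (17) is then autonomous, so $\partial_x\tau\le0$. It follows that $k\ge2\alpha$, $2\alpha N\tau^2\le1$ and $\tau\le\sqrt2\,\eta$.

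Call a process $\phi$ small if $\int_0^X\phi\,dx$ is bounded above by $C\eta X$ plus a martingale of quadratic variation at most $C\eta^2X$. This holds whenever there is a process $\Phi$ with

$$D\Phi\le-\phi+C\eta,\quad|\nabla\Phi|\le C\eta,\quad\Phi(0)\le C\eta X,\quad\Phi(X)\ge0.$$

We apply this test to $|z|^2$, to $h$ and to $k|y-\hat y|$, where $\hat y=1/(\hat g+k)$.

For $\phi=|z|^2$, take $\Phi=|z|^2y$. Equations (16) and (18) give $D\Phi=-|z|^2+O(y)$, and $\Phi(0)=0$.

For $\phi=h$, take $\Phi=h\tau$, so that $\Phi(0)=\tau(0)/n\le\tau(0)X/4$. Equation (16) gives $Dh\le-2\alpha Nh^2+2\alpha h+C$. Hence

$$D\Phi\le-h+\tau\big[C+(4\alpha h-\alpha Nh^2)+(2\alpha N\tau h-\alpha Nh^2)\big].$$

The two terms in parentheses are at most $4\alpha/N\le1$ and $\alpha N\tau^2\le1/2$.

For $\phi=k|y-\hat y|$, write equation (18) as $Dy=1-2(k-\alpha)y+O(\tau)$. By equation (5), $\hat y$ obeys the same relation. Take $\Phi=[(y-\hat y)^2+\tau^4]^{1/2}$, so that $\Phi(0)=\tau(0)^2\le\tau(0)X$. Its Itô correction is at most $|\nabla y|^2/(2\tau^2)\le2\tau$. Since $2(k-\alpha)\ge k$ and $\partial_x\tau\le0$,

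$$D\Phi\le-k(y-\hat y)^2/\Phi+C\tau\le-k|y-\hat y|+C\tau.$$

Now form $\hat f$ and $\hat P$ from the solution of equation (5). The calculation leading to equation (19) gives

$$D(f-\hat f)=(P-\hat P)-(\rho-\hat\rho)+O(\tau).$$

The difference $f-\hat f$ vanishes at both ends, and $|\nabla f|=O(\tau)$. Moreover $P=(1-ky)[1-(k-2\alpha)y]$, so $|P-\hat P|\le2k|y-\hat y|$. Thus $\rho-\hat\rho$ and its negative are both small.

By equation (13), the exponent in equation (15) is

$$\tfrac12q^2v+\int_0^X\big[q^2(\rho-\hat\rho)+(q^2-q)|z|^2+O(h)\big]dx.$$

The integrand and its negative are both small. The exponential martingale inequality from above and Jensen's inequality from below give $\Lambda(q)=\frac12q^2v+O(\eta X)$, which proves equation (2).

These bounds turn the criterion of Ref. 2 into a statement about $L/\xi$ alone. A measured value $g'\le1$ implies $L>\xi/18$, however strong or uneven the absorption. Conversely, in the multiple-scattering regime, $g'\le1$ once $L\ge\xi\ln(5/3)/c$, and $g'$ is then bounded above and below by decaying exponentials in $L/\xi$. The saturation of $\mathrm{var}(s_a)$ with length, which Ref. 2 raised as a possibility and tested experimentally, is excluded at every ratio $L_a/\xi$. When $\ell\ll L_a\ll\xi$, equation (2) places the threshold at $L\approx2\xi\ln(5/3)\approx1.02\,\xi$, in agreement with Ref. 4.

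The constants in equation (1) are not sharp. We have not evaluated $c$ or $C_q$, and the value of $c$ that the proof provides is very small, so the precise threshold for $L_a\gtrsim\xi$ remains undetermined. The proof also applies only to a statistically uniform, quasi-one-dimensional scattering medium with ideal leads. It says nothing about three-dimensional samples, or about tunneling through a gap, which can also give $g'<1$ [14]. Within this setting, $L/\ln[1+\mathrm{var}(s_a)]$ measures the localization length of the lossless medium to within absolute factors, without any knowledge of the loss.

---

[1] F. Scheffold, R. Lenke, R. Tweer and G. Maret, Nature **398**, 206 (1999).

[2] A. A. Chabanov, M. Stoytchev and A. Z. Genack, Nature **404**, 850 (2000); arXiv:cond-mat/0108182.

[3] A. D. Mirlin, A. Müller-Groeling and M. R. Zirnbauer, Ann. Phys. (N.Y.) **236**, 325 (1994); C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

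[4] P. W. Brouwer, Phys. Rev. B **57**, 10526 (1998). For earlier diffusion theory with absorption, see R. Pnini and B. Shapiro, Phys. Lett. A **157**, 265 (1991).

[5] T. Sh. Misirpashaev, J. C. J. Paasschens and C. W. J. Beenakker, Physica A **236**, 189 (1997).

[6] V. Freilikher, M. Pustilnik and I. Yurkevich, Phys. Rev. Lett. **73**, 810 (1994).

[7] C. W. J. Beenakker, J. C. J. Paasschens and P. W. Brouwer, Phys. Rev. Lett. **76**, 1368 (1996); Y. V. Fyodorov, arXiv:2611.21067.

[8] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985).

[9] A. Grabsch, arXiv:2611.34455.

[10] J. Garnier, arXiv:1906.06735.

[11] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).

[12] S. Bachmann and W. De Roeck, J. Stat. Phys. **139**, 541 (2010).

[13] For martingale and corrector methods, see J.-P. Fouque, J. Garnier, G. Papanicolaou and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media* (Springer, 2007).

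[14] P. Markoš and C. M. Soukoulis, arXiv:cond-mat/0409685.
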